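\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Weighted Fourier inequalities admit no positive characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muckenhoupt's problem asks for a description of all pairs of weights for which the Fourier transform is bounded from $L^p_W$ to $L^q_U$. It has been solved for radially monotone weights. For general weights it is shown that no solution of the customary kind exists. If $p\ge2$ or $q\le2$, in particular whenever $q\le p$, the best constant is not equivalent, even up to logarithmic factors, to any expression of polynomial length built from the weights by integrals, suprema, rearrangements and other order-preserving operations. The same is true of the one-weight problem $W\equiv1$ when $5/3<p<2$ and $q\le2$. These results are unconditional. Conditions of arbitrary form are also considered. For $q\le p$, estimating the best constant within a constant factor is NP-hard, except in the range $q\le2\le p$, where it can be done in polynomial time.
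\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and $1<p,q<\infty$. Is there an explicit condition on two weights $U$ and $W$ that decides whether
\begin{equation}\label{Fourier}
\bigg(\int_{\R^n}|\hat f(y)|^qU(y)\,dy\bigg)^{1/q}\le C\bigg(\int_{\R^n}|f(x)|^pW(x)\,dx\bigg)^{1/p},\quad f\in L^1(\R^n),
\end{equation}
and estimates the best constant? Here $\hat f(y)=\int e(-x\cdot y)f(x)\,dx$ and $e(t)=e^{2\pi it}$. Muckenhoupt raised the question in \cite{M79}, for $p=q$. We allow $W$ to take the value $\infty$, put $V=W^{1-p'}$, and write $C_{p,q}(U,V)$ for the least $C$ in \eqref{Fourier}.

The first general answers came from rearrangements. Heinig \cite{H}, Jurkat and Sampson \cite{JS}, and Muckenhoupt \cite{M83} found that for $p\le q$ the best constant is at most a multiple of
\begin{equation}\label{rearr}
\sup_{t>0}\bigg(\int_0^{1/t}U^*\bigg)^{1/q}\bigg(\int_0^tV^*\bigg)^{1/p'},
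\end{equation}
where the star denotes the non-increasing rearrangement. The two are equivalent when $U$ and $V$ are radial and non-increasing. For $q<p$ an integral takes the place of the supremum; see Benedetto and Heinig \cite{BH}. Rastegari and Sinnamon \cite{RS} showed that this integral condition is not sufficient when $q<2<p$, and supplied stronger conditions that are. Saucedo and Tikhonov \cite{ST} then characterized \eqref{Fourier} for radially monotone weights and all indices.

Much less is known without monotonicity. Aguilera and Harboure \cite{AH} gave a necessary condition and a different sufficient condition when one weight is constant. Kerman and Sawyer \cite{KS} treated $p=q=2$ with one weight arbitrary and the other of a special radial form. Berndt \cite{Be} found necessary conditions involving cubes and polar sets. The general problem contains the Fourier restriction problem, so it is expected to be difficult. That alone does not prevent it from having an explicit answer whose verification is difficult in examples. The purpose of this paper is to prove that, in two precise senses, it has no such answer.

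A quantity like \eqref{rearr} is obtained from $U$ and $V$ by a limited number of operations, each of which preserves order. In Section \ref{Positive} we call such quantities \emph{positive expressions}. The definition is generous: it permits arbitrary non-negative kernels, arbitrary increasing functions, and test sets with any geometric or arithmetic structure. Our main result, Theorem \ref{two}, is that no positive expression of polynomial length is equivalent to $C_{p,q}(U,V)$, even up to logarithmic factors, if $p>5/3$ or $q<5/2$. This range includes every $q\le p$, and so every case of Muckenhoupt's original question. The monotonicity hypothesis in \cite{ST} therefore cannot be removed by finding a better condition of this kind. Theorem \ref{one} gives the same conclusion for $W\equiv1$, when $5/3<p<2$ and $q\le2$. The weights that prove both theorems are constructed in Section \ref{Construction}.

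Conditions that also use subtraction, division or oscillatory integrals are the subject of Section \ref{Arbitrary}. Theorem \ref{hard} shows that when $2<q\le p$ or $q\le p<2$, no equivalent of $C_{p,q}(U,V)$ can be evaluated in polynomial time, whatever its form, unless $\mathsf P=\mathsf{NP}$. In the rest of the range $q\le p$ such an equivalent exists. Section \ref{Remaining} lists what is left open.

Several ideas come from complexity theory. Positive expressions are the monotone real circuits of Pudl\'ak \cite{P}. Lemma \ref{compare} is a version, for real gates, of Razborov's approximation method \cite{Ra} with the robust sunflowers of Rossman \cite{Ro}; compare \cite{CKR} and the criterion for Boolean circuits in \cite[Theorem 3.3]{CFM}. Frequencies sampled where the Fourier transform of a random function is large appear in the ``spectral Forrelation'' problem of Zhandry \cite{Z} and Bostanci, Haferkamp, Nirkhe and Zhandry \cite{BHNZ}, for a different purpose. For general matrices, the analogue of Theorem \ref{hard} is due to Bhaskara and Vijayaraghavan \cite{BV} and Nesterov \cite{N}.

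We record one fact for repeated use. If $U$ and $V$ are integrable, the substitution $f=gV$ identifies $C_{p,q}(U,V)$ with the norm of the integral operator with kernel $e(-x\cdot y)$ from $L^p(V\,dx)$ to $L^q(U\,dy)$. Taking adjoints gives
\begin{equation}\label{dual}
C_{p,q}(U,V)=C_{q',p'}(V,U).
\end{equation}
The norm of a matrix from $\ell^p$ to $\ell^q$ is written $\|\cdot\|_{p\to q}$, and $e_1$ is the first coordinate vector of $\R^n$.

\section{Positive weight conditions}\label{Positive}

A characterization of \eqref{Fourier} must work for step functions. A \emph{cube of level $N$} is a translate of $[0,1/N)^n$ by a point of $N^{-1}\mathbb Z^n$ that lies in $[0,N)^n$. A \emph{weight of level $N$} is a function that is constant, finite and non-negative on each of these $N^{2n}$ cubes and vanishes elsewhere. On pairs $(U,V)$ of level $N$, any proposed weight condition becomes a function of $2N^{2n}$ non-negative variables.

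A function $\Phi$ of finitely many non-negative variables is a \emph{positive expression of length $s$} if it is the last term of a list $\Phi_1,\dots,\Phi_s$ in which each $\Phi_i$ is a variable, a non-negative constant, or of the form $\varphi_i(\Phi_j,\Phi_k)$. Here $j,k<i$, and $\varphi_i:[0,\infty)^2\to[0,\infty)$ is non-decreasing in each argument. Nothing else is required of the $\varphi_i$, and the whole list may depend on $N$.

Sums, products, positive powers, maxima and minima are all available. So are integrals against non-negative kernels, and convolutions. So is the rearrangement, since a list is sorted by polynomially many maxima and minima. Any fixed composition of these operations is a positive expression of length $N^{O(1)}$, provided that its parameters can be restricted to $N^{O(1)}$ values. Up to constant factors, this is the case for \eqref{rearr}, for its integral analogue, and for the condition
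\[
\sup_{|I||J|=1}\bigg(\int_IU\bigg)^{1/q}\bigg(\int_JV\bigg)^{1/p'}<\infty
\]
on pairs of cubes. The $\ell^2$ norm of a non-negative $D\times D$ matrix $T$ is also covered, since it is equivalent to $(\operatorname{tr}(T^*T)^k)^{1/2k}$ for $k\ge\log D$. Thus, for $p=q=2$, the next theorem also excludes a reduction of \eqref{Fourier} to the boundedness of a positive operator whose matrix is given by positive expressions.

\begin{thm}\label{two}
Let $1<p,q<\infty$, with $p>5/3$ or $q<5/2$, and let $A>0$. There are arbitrarily large $N$ for which no positive expression $\Phi$ of length at most $N^A$ satisfies
\begin{equation}\label{equiv}
(\log N)^{-A}C_{p,q}(U,V)\le\Phi(U,V)\le(\log N)^AC_{p,q}(U,V)
\end{equation}
for all $\{0,1\}$-valued weights $U$ and $V$ of level $N$. If $p\ge2$ or $q\le2$, the bound $N^A$ on the length may be replaced by $\exp((\log N)^A)$.
\end{thm}

The obstruction persists when $W\equiv1$, which for $p=q$ is the setting of \cite{AH}.

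\begin{thm}\label{one}
Let $5/3<p<2$, $1<q\le2$ and $A>0$. There are arbitrarily large $N$ for which no positive expression $\Phi$ of length at most $N^A$ satisfies
\[
(\log N)^{-A}C_{p,q}(U,1)\le\Phi(U)\le(\log N)^AC_{p,q}(U,1)
\]
for all $\{0,1\}$-valued weights $U$ of level $N$.
\end{thm}

Both proofs compare two random sets of frequencies. The first is sparse, but is correlated with a function that is hidden from $\Phi$. The second is somewhat denser and has no structure. A short positive expression must prefer the second, while the Fourier transform prefers the first. The rest of this section establishes the first half of that assertion.

Let $\Omega$ be a finite set. A \emph{$\rho$-random} subset of $\Omega$ contains each element independently with probability $\rho$. We need the following form of the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, due to Rao and Tao. It is stated for $k\ge2$ in \cite[Theorem 3]{BCW}, and the case $k=1$ is immediate.

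\begin{prop}\label{spread}
There is a constant $B_0\ge1$ with the following property. Let $k\ge1$, $0<\rho,\varepsilon\le1/2$ and $r\ge B_0\rho^{-1}\log(k/\varepsilon)$. Let $\mathcal S$ be a family of at least $r^k$ subsets of $\Omega$ of size $k$, such that each non-empty set $T$ lies in at most $r^{k-|T|}$ of them. Then a $\rho$-random set contains a member of $\mathcal S$ with probability greater than $1-\varepsilon$.
\end{prop}

A positive expression in the variables $\one_X(\omega)$, $\omega\in\Omega$, will be regarded as a function of the set $X\subseteq\Omega$.

\begin{lem}\label{compare}
There is an absolute constant $B$ with the following property. Let $|\Omega|=P\ge2$, let $\ell\ge1$ be an integer, and let $Z$ be a $\rho$-random subset of $\Omega$, where $0<\rho\le1/2$. Let $Y$ be a random subset of $\Omega$ with
\[
\Pr(T\subseteq Y)\le\kappa^{|T|}\quad\text{whenever }|T|\le2\ell,
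\]
and suppose that $\delta:=B\kappa\rho^{-1}\ell\log P\le1/2$. Then for each positive expression $\Phi$ of length $s$ there is a number $t$ such that
\[
\Pr(\Phi(Y)>t)\le2\delta+s2^{-\ell}\quad\text{and}\quad\Pr(\Phi(Z)<t)\le s2^{-\ell}.
\]
\end{lem}

\begin{proof}
Put $\varepsilon=(P+1)^{-5\ell}$ and $r=B\rho^{-1}\ell\log P$, with $B$ so large that $r\ge B_0\rho^{-1}\log(2\ell/\varepsilon)$. Then $r\kappa=\delta$. Say that a function $h\ge0$ on the subsets of $\Omega$ has \emph{order $k$} if
\[
h(X)=\max\{h(S):S\subseteq X,\ |S|\le k\}\quad\text{for all }X.
\]
Such a function is non-decreasing. Call a function $h$ of order $2\ell$ \emph{closed} if $h(S)\ge t$ whenever $|S|\le2\ell$ and $\Pr(h(Z\cup S)\ge t)>1-\varepsilon$.

\emph{Step 1. Every $h$ of order $2\ell$ has a closed majorant $\bar h$ with $\Pr(\bar h(Z)\ne h(Z))\le2^{-\ell}$.} Suppose closedness fails for $S$ and $t$. Increasing $t$, we may assume that it is a value of $h$. Replace $h(X)$ by $\max(h(X),t)$ for all $X\supseteq S$. The new function has order $2\ell$ and takes no new values. It differs from the old one at $Z$ only if $h(Z\cup S)<t$, which has probability at most $\varepsilon$. There are at most $(P+1)^{2\ell}$ sets of size at most $2\ell$, and hence at most that many values. Each replacement raises the value at one of these sets and lowers none. So the process stops after at most $(P+1)^{4\ell}$ replacements, and $(P+1)^{4\ell}\varepsilon\le2^{-\ell}$.

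\emph{Step 2. A closed function has few minimal sets.} Call $T\ne\emptyset$ \emph{minimal} for $\bar h$ if $\bar h(S)<\bar h(T)$ for every proper subset $S$ of $T$. Necessarily $|T|\le2\ell$. We claim that there are at most $r^k$ minimal sets of size $k$. If not, choose $S$, maximal under inclusion, that lies in more than $r^{k-|S|}$ of them. Then $|S|<k$. The sets $T\setminus S$, with $T\supseteq S$ minimal of size $k$, satisfy the hypotheses of Proposition \ref{spread}. So $Z\cup S$ contains one of these sets $T$ with probability greater than $1-\varepsilon$. Let $T_0$ be the one on which $\bar h$ is least. Closedness gives $\bar h(S)\ge\bar h(T_0)$, contrary to the minimality of $T_0$. This proves the claim.

It follows that $Y$ contains a minimal set of size $k$ with probability at most $\delta^k$. Define a function of order $\ell$ by
\[
\tilde h(X)=\max\{\bar h(S):S\subseteq X,\ |S|\le\ell\}.
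\]
If $\tilde h(Y)<\bar h(Y)$, then a smallest $T\subseteq Y$ with $\bar h(T)=\bar h(Y)$ is minimal and has more than $\ell$ elements. If $\tilde h(Y)>\tilde h(\emptyset)$, then $Y$ contains some minimal set. Together with Step 1 this gives
\begin{equation}\label{errors}
\begin{gathered}
\Pr(\tilde h(Y)<h(Y))\le2^{-\ell},\qquad\Pr(\tilde h(Z)>h(Z))\le2^{-\ell},\\
\Pr(\tilde h(Y)>\tilde h(\emptyset))\le2\delta.
\end{gathered}
\end{equation}

\emph{Step 3. Induction along the list.} Put $h_i=\Phi_i$ if $\Phi_i$ is a variable or a constant, and $h_i=\varphi_i(\tilde h_j,\tilde h_k)$ if $\Phi_i=\varphi_i(\Phi_j,\Phi_k)$. Since $\tilde h_j$ and $\tilde h_k$ have order $\ell$ and $\varphi_i$ is non-decreasing, $h_i$ has order $2\ell$, and so $\tilde h_i$ is defined. By \eqref{errors} and the monotonicity of the $\varphi_i$, we have $\Phi_i(Y)\le\tilde h_i(Y)$ for all $i$, outside an event of probability at most $s2^{-\ell}$. In the same way $\Phi_i(Z)\ge\tilde h_i(Z)\ge\tilde h_i(\emptyset)$ for all $i$, outside an event of probability at most $s2^{-\ell}$. Take $t=\tilde h_s(\emptyset)$.
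\end{proof}

\section{Construction of the weights}\label{Construction}

Fix $\alpha\in(0,1)$, $b>1$ and a positive integer $J$. Let $P$ be a large prime, let $\Omega=\{0,\dots,P-1\}$, and set
\begin{gather*}
K=\log P,\qquad\ell=\lceil K^b\rceil,\qquad m=\lceil3K^3\ell^2\rceil,\\
\rho=P^{-\alpha},\qquad\sigma=\frac{\rho}{K^2\ell},\qquad\tau=\frac{\sqrt{\alpha K}}2.
\end{gather*}
In this section $c$ and $C$ denote positive constants that may depend on everything except $P$.

\begin{lem}\label{points}
For large $P$ there are $x_1,\dots,x_m\in P^{-1}\Omega$ such that:
\begin{enumerate}[label=\rm(\alph*)]
\item\label{bias} $|m^{-1}\sum_ae(kx_a)|\le3\sqrt{K/m}$ for every integer $k$ not divisible by $P$;
\item\label{sums} if $i\le J$ and $x_{a_1}+\dots+x_{a_i}\equiv x_{a'_1}+\dots+x_{a'_i}\pmod1$, then $(a'_1,\dots,a'_i)$ is a permutation of $(a_1,\dots,a_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
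Choose the points independently and uniformly. By Hoeffding's inequality, applied to real and imaginary parts, \ref{bias} fails for a given $k$ with probability at most $4P^{-2}$. Each non-trivial congruence in \ref{sums} has probability $1/P$ once $P>J$. So the total probability of failure is at most $(4+Jm^{2J})/P<1$.
\end{proof}

Fix these points. For $z\in\mathbb C^m$ put
\[
G_z(y)=m^{-1/2}\sum_{a=1}^mz_ae(-x_ay),\quad y\in\R.
\]

\begin{prop}\label{planted}
Let $P$ be sufficiently large. Suppose that a $\rho$-random subset of $\Omega$ belongs to the family $\mathcal Z$ with probability at least $1/2$, and that $\Phi$ is a positive expression of length at most $\exp(K^b/2)$. Then there are $Z\in\mathcal Z$, $Y\subseteq\Omega$ and $z\in\mathbb C^m$ such that $\Phi(Y)\le\Phi(Z)$ and
\begin{equation}\label{Y}
|Y|\ge\sigma P/4,\qquad\|z\|_p\le Cm^{1/p},\qquad|G_z(k)|\ge\tau/2\quad\text{for }k\in Y.
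\end{equation}
\end{prop}

\begin{proof}
Let the $z_a$ be independent standard complex Gaussian variables, so that $\E|z_a|^2=1$. Given $z$, put each $k\in\Omega$ into $Y$ independently, with probability
\[
\sigma\exp\big(2\tau\Re G_z(k)-\tau^2\big)\quad\text{if }\tau/2\le\Re G_z(k)\le2\tau,
\]
and with probability zero otherwise. This is legitimate because $\sigma\exp(3\tau^2)\le P^{-\alpha/4}\le1$. The last property in \eqref{Y} always holds.

Let $T\subseteq\Omega$ have $t\le2\ell$ elements, and let $\zeta=\sum_{k\in T}G_z(k)$. This is a complex Gaussian variable, and $\E|\zeta|^2\le t+3t^2\sqrt{K/m}$ by Lemma \ref{points}\ref{bias}. The choice of $m$ gives $3\tau^2t\sqrt{K/m}\le1$. Therefore
\begin{equation}\label{Tsub}
\Pr(T\subseteq Y)\le\sigma^t\,\E\exp(2\tau\Re\zeta-t\tau^2)=\sigma^t\exp\big(\tau^2(\E|\zeta|^2-t)\big)\le(3\sigma)^t.
\end{equation}

Each $\Re G_z(k)$ is normal with mean $0$ and variance $1/2$. Multiplying its density by $\exp(2\tau u-\tau^2)$ moves the mean to $\tau$. Since $\tau\to\infty$, we get $\E|Y|\ge\sigma P/2$. Since $\sigma P\to\infty$, \eqref{Tsub} gives $\E|Y|^2\le10(\sigma P)^2$. By the Paley--Zygmund inequality, $|Y|\ge\sigma P/4$ with probability at least $1/160$. By Markov's inequality, $\|z\|_p>Cm^{1/p}$ with probability at most $1/320$ if $C$ is large. So \eqref{Y} holds with probability at least $1/320$.

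Now apply Lemma \ref{compare} with $\kappa=3\sigma$. Both $\delta=3B/K$ and $2^{-\ell}\exp(K^b/2)$ tend to zero. Hence some outcome satisfies \eqref{Y} and $\Phi(Y)\le t$, where $t$ is the number given by that lemma, and some $Z\in\mathcal Z$ satisfies $\Phi(Z)\ge t$.
\end{proof}

On $Y$ the function $G_z$ exceeds its typical size only by the factor $\tau$, which is too little to make up for the smaller density of $Y$. We gain more by taking a power of $G_z$, which does not change $Y$. Let $j\le J$ be a positive integer, and let
\[
X=\{x_{a_1}+\dots+x_{a_j}:1\le a_1,\dots,a_j\le m\}\subseteq[0,j)\cap P^{-1}\mathbb Z.
\]
Then $|X|\le m^j$, and we may write
\begin{equation}\label{power}
m^{j/2}G_z(y)^j=\sum_{x\in X}\gamma_xe(-xy).
\end{equation}
By Lemma \ref{points}\ref{sums}, each $\gamma_x$ is a single product $z_{a_1}\cdots z_{a_j}$ multiplied by at most $j!$. So, under \eqref{Y},
\begin{equation}\label{gamma}
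\|\gamma\|_p\le j!\,\|z\|_p^j\le Cm^{j/p}.
\end{equation}
Finally, put
\[
\beta=\tfrac12-(3+2b)\max\big(\tfrac1p-\tfrac12,0\big).
\]
This is positive for every $b$ if $p\ge2$, and for $b$ close to $1$ if $p>5/3$. Since $m\le CK^{3+2b}$,
\begin{equation}\label{gain}
\tau^jm^{j/2-j/p}\ge cK^{\beta j}m^{j\max(1/2-1/p,0)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{two}]
By \eqref{dual} we may assume that $p>5/3$, and for the last assertion that $p\ge2$. Choose $b>1$ with $\beta>0$, taking $b>A$ if $p\ge2$. Choose $j$ with $\beta j-(b+2)/q>2A$, and an integer $\nu$ with $2\nu\ge q$. Take $\alpha=1/2$, $J=j\nu$ and $N=P^3$. For large $P$, the lengths allowed in the theorem are at most $\exp(K^b/2)$.

For $S\subseteq\Omega$ let $T_S$ be the matrix $(e(-xk))_{k\in S,\,x\in X}$. Let $Q=[0,1/N)^n$, and let $U_S$ and $V$ be the indicator functions of
\[
\bigcup_{k\in S}(ke_1+Q)\quad\text{and}\quad\bigcup_{x\in X}(xe_1+Q).
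\]
These are weights of level $N$. On $(xe_1+Q)\times(ke_1+Q)$ the Fourier kernel differs from $e(-xk)$ by at most $CP^{-2}$. Hence
\[
\Big||Q|^{-1/q-1/p'}C_{p,q}(U_S,V)-\|T_S\|_{p\to q}\Big|\le CP^{-2}|S|^{1/q}|X|^{1/p'}=o(1).
\]
Since $\|T_S\|_{p\to q}\ge1$ for non-empty $S$, the two quantities on the left are within a factor $2$ of each other.

Let $\mathcal Z$ consist of the sets $Z$ for which
\begin{equation}\label{uniform}
\bigg|\sum_{k\in\Omega}(\one_Z(k)-\rho)e(ky)\bigg|\le P^{1/3}\quad\text{for all }y\in P^{-1}\mathbb Z.
\end{equation}
As $\rho P=P^{1/2}$, Bernstein's inequality shows that a $\rho$-random set lies in $\mathcal Z$ with probability at least $1-4P\exp(-cP^{1/6})$. Let $Z\in\mathcal Z$, let $g\in\mathbb C^X$, and write $\hat g(k)=\sum_xg_xe(-xk)$. Expanding $|\hat g|^{2\nu}$ and using \eqref{uniform}, we get
\[
\sum_{k\in Z}|\hat g(k)|^{2\nu}\le\rho\sum_{k\in\Omega}|\hat g(k)|^{2\nu}+P^{1/3}\|g\|_1^{2\nu}.
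\]
By Lemma \ref{points}\ref{sums}, each residue modulo $1$ is a sum of $\nu$ elements of $X$ in at most $J!$ ways. So Parseval's identity for $\hat g^\nu$ and the Cauchy--Schwarz inequality bound the first term by $J!\,\rho P\|g\|_2^{2\nu}$. The second term is at most $P^{1/3}m^{J}\|g\|_2^{2\nu}$, which is smaller for large $P$. Also $|Z|\le2\rho P$, by \eqref{uniform} with $y=0$. Two applications of H\"older's inequality now give
\[
\|T_Z\|_{p\to q}\le C(\rho P)^{1/q}m^{j\max(1/2-1/p,0)}.
\]

Suppose that $\Phi$ satisfies \eqref{equiv}. The function $S\mapsto\Phi(U_S,V)$ is a positive expression of the same length in the variables $\one_S(k)$. Apply Proposition \ref{planted} to it. Testing $T_Y$ on $\gamma$, and using \eqref{Y}, \eqref{power} and \eqref{gamma}, we find
\[
\|T_Y\|_{p\to q}\ge c(\sigma P)^{1/q}\tau^jm^{j/2-j/p}.
\]
By \eqref{gain} it follows that
\[
C_{p,q}(U_Y,V)\ge cK^{\beta j-(b+2)/q}\,C_{p,q}(U_Z,V).
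\]
But $\Phi(U_Y,V)\le\Phi(U_Z,V)$, so \eqref{equiv} gives $C_{p,q}(U_Y,V)\le(3K)^{2A}C_{p,q}(U_Z,V)$. The left side is positive, and we have a contradiction for large $P$.
\end{proof}

For the one-weight theorem the dense random set is handled by Bourgain's solution of the $\Lambda(r)$ problem. For $r>2$ and $S\subseteq\Omega$, let $\Lambda_r(S)$ be the least constant in
\[
\bigg\|\sum_{k\in S}a_ke(k\,\cdot)\bigg\|_{L^r[0,1]}\le\Lambda_r(S)\|a\|_2.
\]
The following is the random form in which \cite[Theorem 1]{Bo} is proved; see also \cite{T}.

\begin{prop}\label{Bourgain}
For $2<r<\infty$ there is a constant $C_r$ such that a $P^{2/r-1}$-random subset $Z$ of $\Omega$ satisfies $\Lambda_r(Z)\le C_r$ with probability at least $3/4$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{one}]
Let $r=p'$ and $\alpha=1-2/r$, so that $\rho P=P^{2/r}$. Choose $b>1$ with $\beta>0$. Choose $j$ with $\beta j-(2b+4)/q>2A$, and take $J=j$ and $N=P$. For $S\subseteq\Omega$ let $U_S$ be the indicator function of $E_S=\bigcup_{k\in S}(ke_1+[0,1)^n)$.

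We first show that
\begin{equation}\label{transfer}
C_{p,2}(U_S,1)\le\Lambda_r(S).
\end{equation}
Let $h\in L^2$ be supported in $E_S$, and let $\check h$ be its inverse Fourier transform. For $u\in[0,1)^n$, the numbers $\check h(u+l)$, $l\in\mathbb Z^n$, are the Fourier coefficients of
\[
H_u(v)=e(u\cdot v)\sum_{k\in S}h(ke_1+v)e(ku_1),\quad v\in[0,1)^n.
\]
So $\sum_l|\check h(u+l)|^r\le\|H_u\|_2^r$. Integrating in $u$ and applying Minkowski's inequality gives $\|\check h\|_r\le\Lambda_r(S)\|h\|_2$, which is the dual of \eqref{transfer}.

Let $\mathcal Z$ consist of the sets $Z$ with $|Z|\le2\rho P$ and $\Lambda_r(Z)\le C_r$. By Proposition \ref{Bourgain} and Chebyshev's inequality, it has probability at least $1/2$ for large $P$. Since $q\le2$, \eqref{transfer} and H\"older's inequality give
\begin{equation}\label{Zone}
C_{p,q}(U_Z,1)\le C(\rho P)^{1/q-1/2},\quad Z\in\mathcal Z.
\end{equation}

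Suppose that $\Phi$ has the property in the theorem, and apply Proposition \ref{planted} to $S\mapsto\Phi(U_S)$. Let
\[
R=\Big[0,\frac1{8nP}\Big)\times\Big[0,\frac1{8n}\Big)^{n-1}\quad\text{and}\quad f=\sum_{x\in X}\gamma_x\one_{xe_1+R}.
\]
The translates of $R$ are disjoint, so $\|f\|_p\le C|R|^{1/p}m^{j/p}$ by \eqref{gamma}. For $x\in R$ and $y\in E_\Omega$ we have $0\le x\cdot y\le1/8$. Thus \eqref{power} gives
\[
|\hat f(y)|=|\widehat{\one_R}(y)|\,m^{j/2}|G_z(y_1)|^j\ge\tfrac12|R|\,m^{j/2}|G_z(y_1)|^j,\quad y\in E_\Omega.
\]
Now $|G_z'|\le2\pi m^{-1/2}\|z\|_1\le Cm^{1/2}$, so $|G_z|\ge\tau/4$ on $[k,k+cm^{-1/2}]$ for each $k\in Y$. Since $|R|^{1/p'}=c(\rho P)^{-1/2}$, we obtain from \eqref{gain} that
\begin{align*}
C_{p,q}(U_Y,1)&\ge c|R|^{1/p'}\tau^jm^{j/2-j/p}(\sigma Pm^{-1/2})^{1/q}\\
&\ge c(\rho P)^{1/q-1/2}K^{\beta j-(2b+4)/q}.
\end{align*}
In the last step we used $K^2\ell m^{1/2}\le CK^{2b+4}$. For large $P$, this estimate and \eqref{Zone} contradict $\Phi(U_Y)\le\Phi(U_Z)$.
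\end{proof}

With $q=2$, the last estimate and \eqref{transfer} show that $\Lambda_r(Y)$ exceeds any prescribed power of $K$, while $\Lambda_r(Z)\le C_r$. So for $2<r<5/2$ the $\Lambda(r)$ constant of a subset of $\{0,\dots,P-1\}$ is not equivalent to any positive expression of polynomial length either. In particular, it is not determined by a polynomial number of counts of arithmetic configurations, combined in an increasing way.

\section{Weight conditions of arbitrary form}\label{Arbitrary}

We now allow any operations, and ask only that the condition can be evaluated. A pair of level $N$ with rational values is presented as the complete list of its $2N^{2n}$ values. Thus an algorithm running in polynomial time may inspect every cube, translation and modulation at every scale down to a negative power of $N$.

\begin{thm}\label{hard}
Let $p$ and $q$ be rational, with $1<q\le p<\infty$.
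\begin{enumerate}[label=\rm(\alph*)]
\item\label{NP} If $q>2$ or $p<2$, then for every $\Lambda>1$ it is NP-hard to compute $C_{p,q}(U,V)$ within the factor $\Lambda$.
\item\label{SDP} If $q\le2\le p$, then $C_{p,q}(U,V)$ can be computed in polynomial time within a factor depending only on $p$ and $q$.
\end{enumerate}
\end{thm}

The main point is that the Fourier transform, with suitable weights, imitates any sparse sign matrix, and does so on a grid of polynomial size.

\begin{lem}\label{realize}
Let $1<p,q<\infty$ and $0<\delta<1$. Let $H$ be an $M\times m$ matrix with entries in $\{0,1,-1\}$ and at most $d$ non-zero entries in each row, where $1\le d\le m$. One can construct, in time polynomial in $N$, an integer $N\le M(2m/\delta)^{Cd}$, disjoint sets $E_1,\dots,E_M$, and disjoint sets $F_1,\dots,F_m$ with the following properties. Each set is a union of cubes of level $N$, and all have the same measure $\mu$. If $u_i,v_a\ge0$, $U=\sum u_i\one_{E_i}$ and $V=\sum v_a\one_{F_a}$, then
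\[
\Big|\mu^{-1/q-1/p'}C_{p,q}(U,V)-\big\|(u_i^{1/q}H_{ia}v_a^{1/p'})\big\|_{p\to q}\Big|\le\delta\|u\|_1^{1/q}\|v\|_1^{1/p'}.
\]
The constant $C$ depends only on $n$, $p$ and $q$.
\end{lem}

\begin{proof}
Let $D=2d+2$ and let $P>\max(m,D)$ be a prime. Regard the column indices as elements of the field $\mathbb F_P$. If row $i$ is supported on $S_i$, let $\pi_i(\lambda)=\prod_{a\in S_i}(\lambda-a)$. By interpolation, choose a polynomial $\phi_i$ over $\mathbb F_P$, of degree at most $d$, with
\[
|e(-\phi_i(a)/P)-H_{ia}|\le\pi/P\quad\text{for }a\in S_i.
\]
Identify polynomials with their coefficient vectors, and put $\omega_a=(1,a,\dots,a^d)$. For $s,t\in\mathbb F_P$ define vectors in $\mathbb F_P^D$ by
\[
\xi_{a,s}=(s\omega_a,\omega_a),\quad\eta_{i,t}=(t\pi_i,\phi_i),\quad\text{so that}\quad\xi_{a,s}\cdot\eta_{i,t}=st\pi_i(a)+\phi_i(a).
\]

Next we move these vectors to the real line. Let $L=P^3$. For vectors $\xi$ and $\eta$, with coordinates represented in $\{0,\dots,P-1\}$, put
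\[
x(\xi)=\sum_{k=0}^{D-1}\xi_kL^k\quad\text{and}\quad y(\eta)=\frac1P\sum_{l=0}^{D-1}\eta_lL^{-l}.
\]
Then $x(\xi)$ is an integer less than $L^D$, and $y(\eta)\in[0,1)\cap L^{-D}\mathbb Z$. In the product $x(\xi)y(\eta)$, the terms with $k>l$ are integers, and those with $k<l$ add up to at most $2DP/L\le2/P$. So this product is within $2/P$ of $\xi\cdot\eta/P$ modulo $1$.

Take $N=MP^2L^D$ and $Q=[0,1/N)^n$. Number the pairs $(i,t)$ by $\iota(i,t)\in\{0,\dots,MP-1\}$, and define
\[
F_a=\bigcup_s\big(x(\xi_{a,s})e_1+Q\big),\qquad E_i=\bigcup_t\big((y(\eta_{i,t})+\iota(i,t)/N)e_1+Q\big).
\]
The cubes making up the $F_a$ are disjoint because the vectors $\xi_{a,s}$ are distinct. Those making up the $E_i$ are disjoint because $MP/N<L^{-D}$. On the product of the cubes labelled $(a,s)$ and $(i,t)$, the Fourier kernel is within $C/P$ of
\begin{equation}\label{model}
e\big(-(st\pi_i(a)+\phi_i(a))/P\big).
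\end{equation}

Give $F_a$ and $E_i$ normalized Lebesgue measure, and let $\Delta_{ia}:L^p(F_a)\to L^q(E_i)$ be the operator with kernel $e(-x\cdot y)-H_{ia}$. If $a\in S_i$, then $\pi_i(a)=0$ and this kernel is bounded by $C/P$. If $a\notin S_i$, then $H_{ia}=0$ and $\pi_i(a)\ne0$. In that case \eqref{model} is a discrete Fourier matrix in $(s,t)$. It has norm $P^{-1/2}$ on $L^2$ and norm $1$ from $L^1$ to $L^\infty$. By the Riesz--Thorin theorem and H\"older's inequality, its norm from $L^p$ to $L^q$ is at most $P^{-1/\max(p',q,2)}$. We may therefore choose $P\le(2m/\delta)^C$ so that $\|\Delta_{ia}\|\le\delta$ for all $i$ and $a$.

The operator whose kernel equals $H_{ia}$ on $F_a\times E_i$ has norm
\[
\mu^{1/q+1/p'}\big\|(u_i^{1/q}H_{ia}v_a^{1/p'})\big\|_{p\to q}
\]
from $L^p(V\,dx)$ to $L^q(U\,dy)$. By H\"older's inequality in $a$, it differs from the Fourier operator by at most $\delta(\mu\|u\|_1)^{1/q}(\mu\|v\|_1)^{1/p'}$ in norm.
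\end{proof}

To use this lemma we need hard matrices with boundedly many non-zero entries in each row. We build them directly, following the plan of \cite{BV} (a small gap, then tensor powers), with the Hadamard encoding familiar from probabilistically checkable proofs. We use the PCP theorem in the following form; see \cite{ALMSS,Ha}. There is an $\varepsilon_0>0$ such that, given $M$ Boolean clauses, each a disjunction of literals in three distinct variables, it is NP-hard to distinguish these two cases:
\begin{enumerate}[label=(\Roman*)]
\item\label{yes} some assignment satisfies every clause;
\item\label{no} every assignment violates at least $\varepsilon_0M$ clauses.
\end{enumerate}

\begin{lem}\label{gadget}
Let $2<q\le p<\infty$. There is an $\eta>0$ with the following property. From $M$ clauses one can construct, in polynomial time, a matrix $H$ and a probability vector $w$ on its columns, with $w_a\ge1/(8M)$. The entries of $H$ lie in $\{0,1,-1\}$, and eight in each row are non-zero. For $k\ge1$, the norm $R_k$ of $8^{-k}M^{-k/q}H^{\otimes k}$ from $L^p(w^{\otimes k})$ to $\ell^q$ satisfies
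\[
R_k\ge1\quad\text{in case \ref{yes}},\qquad R_k\le(1-\eta)^{k/q}\quad\text{in case \ref{no}}.
\]
\end{lem}

\begin{proof}
Write truth values as $\pm1$. The matrix has a column labelled $0$, a column for each variable that occurs, and four more columns for each clause. A clause $\theta$ then has eight columns, which we index by the subsets $I$ of $\{1,2,3\}$. The empty set corresponds to column $0$, the singletons to the variables of $\theta$, and the other sets to its own four columns. For each of the seven $s\in\{\pm1\}^3$ satisfying $\theta$, include a row with the entries $s^I=\prod_{i\in I}s_i$ in these columns and zeros elsewhere. Let $8Mw_a$ be the number of clauses that use column $a$.

In case \ref{yes}, a satisfying assignment gives a $\pm1$-valued vector $f$ that agrees with one row of each clause. Then $Hf/8$ has $M$ entries equal to $1$. Testing on $f^{\otimes k}$ gives $R_k\ge1$.

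Now assume \ref{no}. For $f\in\mathbb C^8$ put
\[
\mathfrak m_\theta(f)=\frac18\sum_I|f_I|^q\quad\text{and}\quad\mathfrak d_\theta(f)=\mathfrak m_\theta(f)-\sum_s\bigg|\frac18\sum_Is^If_I\bigg|^q,
\]
where $s$ runs over the assignments satisfying $\theta$. By the inequality between the $\ell^q$ and $\ell^2$ norms, Bessel's inequality and H\"older's inequality, $\mathfrak d_\theta\ge0$. Since $q>2$, equality forces $f$ to be a multiple of $(s^I)_I$ for one such $s$.

Let $s^0$ be the assignment that violates $\theta$. Consider the closed cone of all $f$ for which either
\[
\mathfrak m_\theta(f)\ge2|f_\emptyset|^q,\quad\text{or}\quad s^0_i\Re(f_{\{i\}}\overline{f_\emptyset})\ge0\text{ for }i=1,2,3.
\]
On this cone $\mathfrak d_\theta$ vanishes only at the origin. By compactness and homogeneity, $\mathfrak d_\theta\ge c\,\mathfrak m_\theta$ there, with $c>0$ depending only on $q$.

Let $f$ be a vector indexed by all the columns, and let $\mathfrak m=\sum_\theta\mathfrak m_\theta(f)$ and $\mathfrak d=\sum_\theta\mathfrak d_\theta(f)$. The first part of the cone shows that $\mathfrak m\le\mathfrak d/c+2M|f_0|^q$. Give the variable $a$ the value $1$ if $\Re(f_a\overline{f_0})\ge0$, and $-1$ otherwise. At least $\varepsilon_0M$ clauses are violated, and each of them has $\mathfrak d_\theta(f)\ge c|f_0|^q/8$. Hence $M|f_0|^q\le8\mathfrak d/(c\varepsilon_0)$. Combining these estimates gives $\mathfrak d\ge\eta\mathfrak m$, with $\eta>0$ depending only on $q$. Thus
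\[
M^{-1}\|Hf/8\|_q^q=M^{-1}(\mathfrak m-\mathfrak d)\le(1-\eta)\|f\|_{L^q(w)}^q.
\]
Apply this in each of the $k$ variables in turn. Since $w^{\otimes k}$ is a probability measure and $p\ge q$, the bound for $R_k$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
For \ref{NP} we may assume that $2<q\le p$, by \eqref{dual}. Fix $k$, and apply Lemma \ref{realize} to $H^{\otimes k}$, which has $8^k$ non-zero entries in each row. Take $u_i=1$, and let $v_a$ be a power of two within a factor $2$ of $(w^{\otimes k})_a^{1-p'}$. Then $\|(H^{\otimes k}_{ia}v_a^{1/p'})\|_{p\to q}$ is within a factor $2$ of $8^kM^{k/q}R_k$, and is at least $1/2$. Both $\|u\|_1$ and $\|v\|_1$ are bounded by a polynomial in $M$. So we may take $1/\delta$ polynomial in $M$ and make the error in Lemma \ref{realize} at most $1/4$. Then $N$ is polynomial in $M$, and $C_{p,q}(U,V)$ is within a factor $4$ of $\mu^{1/q+1/p'}8^kM^{k/q}R_k$. If $k$ is large enough in terms of $\Lambda$, an estimate of $C_{p,q}(U,V)$ within the factor $\Lambda$ distinguishes \ref{yes} from \ref{no}.

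Part \ref{SDP} is Nesterov's relaxation \cite{N}, applied after discretization. Testing on a modulated indicator function of a cube of side $1/(8nN)$ gives
\[
C_{p,q}(U,V)\ge cN^{-2n}\|U\|_\infty^{1/q}\|V\|_\infty^{1/p'}.
\]
Freezing the kernel on cubes whose side is a sufficiently high negative power of $N$ therefore changes the norm by at most a factor $2$. This leaves us with $\|T\|_{p\to q}$ for an explicit matrix $T$ of polynomial size. Define
\[
\Psi=\max\bigg\{\Big(\sum_i(T\Gamma T^*)_{ii}^{q/2}\Big)^{1/q}:\ \Gamma\text{ positive semidefinite},\ \sum_a\Gamma_{aa}^{p/2}\le1\bigg\}.
\]
Matrices $\Gamma$ of rank one show that $\Psi\ge\|T\|_{p\to q}$. Conversely, let $f$ be a complex Gaussian vector with covariance $\Gamma$, and let $g_r$ be the $L^r$ norm of a standard complex Gaussian variable. If $\Gamma$ attains the maximum, then
\[
g_q\Psi=(\E\|Tf\|_q^q)^{1/q}\le\|T\|_{p\to q}(\E\|f\|_p^p)^{1/p}\le g_p\|T\|_{p\to q}.
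\]
Because $q\le2\le p$, the number $\Psi^q$ is the maximum of a concave function on a convex set. The ellipsoid method computes it within a factor $2$ in polynomial time.
\end{proof}

The range $q<2<p$, in which \cite{RS} found that the usual condition fails, is thus one where the general problem has a computable solution. By Theorem \ref{two}, that solution cannot be replaced by a positive one.

\section{Remaining cases}\label{Remaining}

We have taken a characterization to mean a two-sided estimate of the best constant, as is usual for weighted norm inequalities. Our theorems do not address a criterion for boundedness that comes with no such estimate. Nor do they exclude conditions that quantify over all measurable sets or all functions, as \eqref{Fourier} itself does.

Theorem \ref{two} leaves open the indices with $p\le5/3$ and $q\ge5/2$, and Theorem \ref{hard} does not treat $p<q$. The number $5/3$ comes from the size of $m$ in Section \ref{Construction}, and we have no reason to think it sharp. Some restriction is to be expected in Theorem \ref{one}, however. When $p'$ is an even integer, Plancherel's theorem turns the dual of the one-weight inequality into an inequality for a positive multilinear form. We do not know whether a positive characterization of the one-weight inequality with $p=q<2$ is possible for any other value of $p$.

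\end{document}
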